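\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}

\title{\textbf{Volumes of curves and birational boundedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

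\begin{document}

\begin{abstract}
We show that the volume function for curve classes controls the birational complexity of rationally connected varieties. A variety carrying a very free rational curve of volume $v$ is birational to a hypersurface whose degree is bounded by a polynomial in $v$. More generally, comparing the volume of a movable class with the slopes of the tangent bundle gives a birational invariant which we call the height. It equals $1$ exactly for rational varieties and is finite exactly for rationally connected varieties. A collection of rationally connected $n$-folds is birationally bounded if and only if its height is bounded.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Cam92} and \cite{KMM92} Campana and Koll\'ar--Miyaoka--Mori proved that smooth Fano varieties of a given dimension form a bounded family. The heart of their argument is that two general points lie on a rational curve of small anticanonical degree. Arbitrary rationally connected varieties are not even birationally bounded, already in dimension three \cite{Lin03}, and they have no preferred polarization with which to measure a curve. In this paper we show that an intrinsic measurement, the volume of a curve class, detects birational boundedness exactly.

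All varieties are defined over $\mathbb{C}$, and $n$ denotes an integer $\geq 2$. A collection of varieties is birationally bounded if its members are birational to fibers of a single projective morphism between schemes of finite type.

\subsection{Very free curves}
The following functions were introduced by Xiao \cite{Xia17} and studied by Lehmann and Xiao in \cite{LX16} and \cite{LX19}.

\begin{defn}
Let $\alpha$ be a movable curve class on a smooth projective variety $X$ of dimension $n$. Its volume is
\begin{equation*}
\widehat{\vol}(\alpha) = \inf_{L \textrm{ big and nef}} \left( \frac{L \cdot \alpha}{\vol(L)^{1/n}} \right)^{\frac{n}{n-1}},
\end{equation*}
and $\M(\alpha) \leq \widehat{\vol}(\alpha)$ is defined by the same formula with $L$ ranging over all big divisor classes.
\end{defn}

A \emph{very free class} is a class $f_{*}[\PP^{1}]$ with $f: \PP^{1} \to X$ and $f^{*}T_{X}$ ample. In \cite[Section 8.2]{LX16} Lehmann and Xiao observe that such a class has volume at least $1$, and they suggest that a uniform upper bound should only hold in bounded families. Every blow-up of $\PP^{n}$ has a very free class of volume $1$, so this must be understood birationally. Our main result proves it, with a polynomial bound.

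\begin{thrm} \label{thm very free}
For every $n$ there is a constant $a$ with the following property. Let $\alpha$ be a very free class on a smooth projective variety $X$ of dimension $n$ and suppose that $\M(\alpha) \leq v$. Then there is a birational map from $X$ to a hypersurface in $\PP^{n+1}$ of degree at most $(2v)^{a}$ which takes the general very free curves of class $\alpha$ to curves of degree at most $(2v)^{a}$.

A collection of rationally connected $n$-folds is birationally bounded if and only if its members have smooth projective models carrying very free classes of bounded volume.
\end{thrm}

If the infimum defining the volume were computed by a Cartier divisor of bounded degree on $\alpha$, the theorem would follow from classical arguments. But the hypothesis only provides a real class, in a N\'eron--Severi space of unbounded dimension. The problem is to produce an integral divisor from it.

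Lehmann and Xiao also ask which varieties have a very free class of volume exactly $1$. We answer this question and show that the value $1$ is isolated for $\M$.

\begin{thrm} \label{thm gap}
Let $X$ be a smooth projective variety of dimension $n$.
\begin{enumerate}
\item Suppose that $\alpha$ is a very free class with $\M(\alpha)^{1-n} > 1 - (n+1)^{-n}$. Then $\M(\alpha) = 1$, and there is a birational map $X \dashrightarrow \PP^{n}$ taking the general very free curves of class $\alpha$ to lines.
\item $X$ has a very free class with $\widehat{\vol}(\alpha) = 1$ if and only if there is a birational morphism $X \to \PP^{n}$.
\end{enumerate}
\end{thrm}

\subsection{The height of a variety}
Rational curves enter Theorem \ref{thm very free} only through the positivity of the tangent bundle along them. For a movable class $\alpha$, let $\mu(\alpha)$ denote the smallest slope $c_{1}(\mathcal{Q}) \cdot \alpha / \operatorname{rk} \mathcal{Q}$ of a non-zero torsion-free quotient $\mathcal{Q}$ of $T_{X}$.

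\begin{defn}
The \emph{height} of a movable class $\alpha$ with $\mu(\alpha) > 0$ is
\begin{equation*}
\hgt(\alpha) = \left( \frac{n+1}{n} \right)^{n} \frac{\M(\alpha)^{n-1}}{\mu(\alpha)^{n}}.
\end{equation*}
The height $\hgt(X)$ of a variety $X$ is the infimum of $\hgt(\alpha)$ over all such classes on all smooth projective birational models of $X$. If there is no such class we set $\hgt(X) = \infty$.
\end{defn}

Note that $\hgt(\alpha)$ is unchanged by rescaling $\alpha$. The name is justified by the Northcott property in part (3) of the next theorem.

\begin{thrm} \label{thm height}
Let $X$ be a variety of dimension $n$.
\begin{enumerate}
\item We have $\hgt(X) \geq 1$, with equality if and only if $X$ is rational. There is a constant $c_{n} > 1$ such that $\hgt(X) \geq c_{n}$ whenever $X$ is not rational.
\item $\hgt(X)$ is finite if and only if $X$ is rationally connected. In this case $X$ is birational to a hypersurface of degree at most $(2\hgt(X))^{a}$, where $a$ depends only on $n$.
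\item A collection of rationally connected $n$-folds is birationally bounded if and only if the height is bounded on it.
\end{enumerate}
\end{thrm}

The first sentence of (2) is the slope criterion for rational connectedness of Campana and P\u{a}un \cite{CP19}. One can view the rest of the theorem as a quantitative form of their criterion.

\begin{exmple}
The minimal slope cannot be replaced by the average slope. On a product $Y \times \PP^{1}$, add $N$ times the class of a ruling to a fixed movable class. Then $\M^{n-1} = O(N)$ while the anticanonical degree grows like $2N$. Nor is it enough to ask for curves through two general points: the preimages of lines on a smooth double cover of $\PP^{n}$ have volume $2$, whatever the degree of the branch divisor.
\end{exmple}

\subsection{Stability and curvature}
Theorem \ref{thm height} applies in situations where no rational curve is given.

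\begin{cor} \label{cor semistable}
Fix $n$ and $v > 0$. The normal projective $n$-folds $Y$ such that $-K_{Y}$ is an ample $\Q$-Cartier divisor, $T_{Y}$ is slope semistable with respect to $-K_{Y}$, and $(-K_{Y})^{n} \geq v$ are birationally bounded.
\end{cor}

No condition is placed on the singularities. Under the stronger assumption of K-semistability these varieties are bounded by a theorem of Jiang \cite{Jia20}.

\begin{cor} \label{cor curvature}
Fix $n$ and $v > 0$. The compact K\"ahler manifolds of dimension $n$ with holomorphic sectional curvature $\geq 1$ and volume $\geq v$ are birationally bounded.
\end{cor}

\subsection{Methods and earlier work}
The proof has two parts. First, a Wronskian argument bounds the vanishing of sections at a general point in terms of $\mu(\alpha)$. We combine it with the differentiation technique of \cite{EKL95} and \cite{Nak05} to find a mildly singular boundary $\Delta$ such that $K_{X} + \Delta$ is pseudo-effective and has bounded degree on $\alpha$. The way we integrate volumes follows Fujita \cite{Fuj18}; see also \cite{DS26} for a related volume bound under positive holomorphic sectional curvature. The rationality statements use the characterization of $\PP^{n}$ in \cite{LZ18}.

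Second, we descend along a tower of Fano fibrations, as in the study of Calabi--Yau pairs in \cite{BDS24} and \cite{Bir23}. Here we rely on two deep theorems of Birkar: the boundedness of Fano varieties \cite{Bir21} and his solution of Shokurov's conjecture on discriminants \cite{Bir23}. Our pairs are not Calabi--Yau, and their coefficients lie in no fixed set. What replaces these hypotheses is that $\alpha$ bounds the pseudo-effective threshold from below at every level of the tower.

The exponent $a$ depends on the constants in Birkar's theorems and is not explicit. We also do not obtain a polynomial bound in the converse direction; see Question \ref{ques converse}.

\subsection{Outline of paper}
Section \ref{sec prelim} collects the results we quote. In Section \ref{sec slopes} we compare slopes with volumes and prove the rationality statements. Section \ref{sec fibrations} treats a single Fano fibration, and Section \ref{sec bounded} proves the boundedness theorems. The two corollaries are proved in Section \ref{sec connections}.

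\section{Preliminaries} \label{sec prelim}

We use the following notation and conventions.
\begin{itemize}
\item $\Mov_{1}(X)$ is the cone of movable curve classes. It is dual to the pseudo-effective cone of divisors by \cite{BDPP13}.
\item $D_{1} \preceq D_{2}$ means that $D_{2} - D_{1}$ is pseudo-effective. We often omit pullbacks from the notation.
\item $\varepsilon(P)$ is the Seshadri constant of a nef divisor $P$ at a very general point.
\item A Cartier divisor $H$ is \emph{free and birational} if $|H|$ is basepoint free and defines a morphism which is birational onto its image.
\item Boundaries of pairs are effective $\Q$-divisors. A pair is $\delta$-lc if every divisor on or over it has log discrepancy $\geq \delta$. A log smooth pair with coefficients $\leq 1-\delta$ is $\delta$-lc.
\end{itemize}
We freely use the minimal model program for klt pairs with big boundary \cite{BCHM10}. We also use Siu's inequality \cite[Theorem 2.2.15]{Laz04}: if $P$ and $Q$ are nef on a projective variety of dimension $k$ and $P$ is big, then
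\begin{equation} \label{eq siu}
Q \preceq k \, \frac{P^{k-1} \cdot Q}{P^{k}} \, P.
\end{equation}

\subsection{Slopes and degrees}
Let $X$ be a smooth projective variety of dimension $n$ and let $\alpha \in \Mov_{1}(X)$. Maximal slopes with respect to $\alpha$ are additive under tensor products \cite[Theorem 4.2]{GKP16}. Therefore
\begin{equation} \label{eq slope}
M \cdot \alpha \leq -p \, \mu(\alpha) \qquad \textrm{whenever } \OO_{X}(M) \hookrightarrow (\Omega_{X}^{1})^{\otimes p}, \ p \geq 1.
\end{equation}
Taking determinants of subsheaves of $\Omega^{1}_{X}$ shows that $\mu(\alpha)$ is the largest constant with this property. If $\alpha$ is very free, then restricting to a very free curve through a general point gives $\mu(\alpha) \geq 1$.

We will evaluate $\alpha$ on every variety dominated by $X$. Let $X \dashrightarrow Y$ be a dominant rational map to a normal projective variety, and resolve it by a birational morphism $\pi: X' \to X$ and a morphism $f: X' \to Y$. For a $\Q$-Cartier divisor $D$ on $Y$ we set
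\begin{equation*}
D \cdot \alpha := (\pi_{*}f^{*}D) \cdot \alpha.
\end{equation*}
This number is non-negative when $D$ is pseudo-effective. It is unchanged if we pull $D$ back along a morphism $Y' \to Y$ through which $X$ factors dominantly. We say that $Y$ is \emph{neat} if no prime divisor of $X$ is mapped into a subset of codimension $\geq 2$ of $Y$.

\begin{lem} \label{lem degrees}
Let $X \dashrightarrow Y$ be as above.
\begin{enumerate}
\item If $Y$ is smooth, then \eqref{eq slope} also holds for $\OO_{Y}(M) \hookrightarrow (\Omega^{1}_{Y})^{\otimes p}$. In particular $K_{Y} \cdot \alpha \leq -\mu(\alpha) \dim Y$.
\item Every sufficiently high birational model of $Y$ is neat.
\item If $Y$ is neat, then $E \cdot \alpha = 0$ for every $\Q$-Cartier divisor $E$ on a higher model which is exceptional over $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Pulling back forms gives a map $\OO_{X}(\pi_{*}f^{*}M) \to (\Omega^{1}_{X})^{\otimes p}$ outside a set of codimension $2$, and hence everywhere. This proves (1). Part (2) follows by flattening $f$. In (3) the divisor induced by $E$ on $X$ is zero.
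\end{proof}

Volumes do not decrease under birational pushforward. Together with Fujita approximation \cite[Theorem 11.4.4]{Laz04}, this gives for $\alpha \neq 0$
\begin{equation} \label{eq fujita}
\M(\alpha)^{1-n} = \sup \{ A^{n} \, | \, A \cdot \alpha \leq 1 \},
\end{equation}
where $A$ runs over the ample $\Q$-divisors on smooth projective models $Y \to X$.

\subsection{Fano varieties and fibrations}
The first result is obtained by applying \cite[Theorems 1.1 and 1.8]{Bir21} to the anticanonical model.

\begin{thrm}[Birkar] \label{thm bab}
Given $k$ and $\delta > 0$, there are a positive integer $m_{0}$ and a rational number $\tau \in (0,\delta)$ with the following property. Let $(F,\Theta)$ be a projective $\delta$-lc pair of dimension at most $k$ such that $K_{F} + \Theta \sim_{\Q} 0$ and $-K_{F}$ is nef and big. Then $-m_{0}K_{F}$ is Cartier and basepoint free, $\vol(-K_{F}) \leq m_{0}$, and $(F, \Theta + \tau G)$ is klt for every effective $G \sim_{\Q} -K_{F}$.
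\end{thrm}

The second is the canonical bundle formula. Part (1) is \cite[Theorem 0.2]{Amb04} (see also \cite[Section 3]{Bir19}), and part (2) is \cite[Theorem 1.1]{Bir23}.

\begin{thrm}[Ambro, Birkar] \label{thm cbf}
Let $g: V \to Z$ be a contraction of normal projective varieties. Let $(V,\Theta)$ be a pair which is klt over the generic point of $Z$ and satisfies $K_{V} + \Theta \sim_{\Q} g^{*}N$. Set $B_{Z} = \sum (1 - t_{P})P$, where $t_{P}$ is the log canonical threshold of $g^{*}P$ over the generic point of the prime divisor $P$.
\begin{enumerate}
\item $B_{Z}$ is effective and $N \sim_{\Q} K_{Z} + B_{Z} + \mathbf{M}_{Z}$ for a b-divisor $\mathbf{M}$ which is the pullback of a nef $\Q$-divisor on some model of $Z$. Up to $\Q$-linear equivalence, $\mathbf{M}$ depends only on the crepant birational class of the generic fiber.
\item If $(V,\Theta)$ is $\delta$-lc and $-K_{V}$ is big over $Z$, then the coefficients of $B_{Z}$ are at most $1 - \delta'$, where $\delta' > 0$ depends only on $\dim V$ and $\delta$.
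\end{enumerate}
\end{thrm}

The third is \cite[Variant 1.6]{PS14}.

\begin{thrm}[Popa--Schnell] \label{thm ps}
Let $(U,\Gamma)$ be a projective log canonical pair, let $f: U \to T$ be a morphism to a projective variety of dimension $l$, and let $H$ be ample and basepoint free on $T$. If $i \geq 1$ and $i(K_{U} + \Gamma)$ is Cartier, then $f_{*}\OO_{U}(i(K_{U} + \Gamma + (l+1)f^{*}H))$ is globally generated.
\end{thrm}

\subsection{Adjoint divisors}
We record three standard facts.

\begin{lem} \label{lem adjoint}
\begin{enumerate}
\item Let $U$ be smooth and projective of dimension $k$, let $P$ be a nef $\Q$-divisor with $\varepsilon(P) > 2k$, and let $G \succeq P$ be an integral divisor. Then $|K_{U} + G|$ defines a birational map.
\item Let $(V,\Theta)$ be a projective klt pair of dimension $k$ and let $H$ be the pullback of an ample Cartier divisor under a morphism $V \to T$. If $K_{V} + \Theta$ is nef over $T$, then $K_{V} + \Theta + 2kH$ is nef.
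\item Let $(Z,B)$ be a projective log smooth klt pair of dimension $l \geq 1$, let $M$ be a nef $\Q$-divisor, and let $H$ be free and birational. Then
\begin{equation*}
(K_{Z} + B + M) \cdot H^{l-1} \leq \vol(K_{Z} + B + M + (2l+1)H).
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $P$ is big, $G$ is numerically the sum of an effective $\Q$-divisor and an ample $\Q$-divisor $A$ with $\varepsilon(A) > 2k$. For two very general points and small $\eta > 0$ there is an effective divisor numerically equivalent to $(1-\eta)A$ having both as isolated non-klt points. By Nadel vanishing $K_{U} + G$ separates them.

(2) A $(K_{V}+\Theta)$-negative extremal ray is spanned by a curve $C$ with $-(K_{V} + \Theta) \cdot C \leq 2k$. This curve is not contracted over $T$, so $H \cdot C \geq 1$. Now apply the cone theorem.

(3) By continuity we may assume that $M$ is ample and absorb it into $B$. Let $T$ be the normalization of the image of $|H|$ and let $(Z',B')$ be a minimal model of $(Z,B)$ over $T$. By (2) the divisor $P = K_{Z'} + B' + 2lH$ is nef. The volume in the statement is $(P+H)^{l} \geq P \cdot H^{l-1}$. Degrees against $H^{l-1}$ can be computed on $T$, so $P \cdot H^{l-1} \geq (K_{Z} + B) \cdot H^{l-1}$.
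\end{proof}

\section{Slopes and volumes} \label{sec slopes}

In this section $X$ is a smooth projective variety of dimension $n$ and $\alpha \in \Mov_{1}(X)$ satisfies $\mu(\alpha) > 0$. We let $A$ be an ample $\Q$-divisor on a smooth projective model $Y \to X$. If $E$ is the exceptional divisor of the blow-up of a very general point $x \in Y$, we write
\begin{equation*}
v_{A}(u) = \vol(A - uE).
\end{equation*}
Since $K_{Y} \cdot \alpha < 0$, the divisor $K_{Y}$ is not pseudo-effective. We denote by $t(A)$ the smallest $t$ such that $K_{Y} + tA$ is pseudo-effective.

\subsection{Vanishing at a general point}
The next two estimates bound $v_{A}$ from above and below.

\begin{prop} \label{prop wronskian}
We have $\displaystyle \int_{0}^{\infty} v_{A}(u) \, du \leq A^{n} \, \frac{A \cdot \alpha}{\mu(\alpha)}$.
\end{prop}

\begin{proof}
Choose $m$ so that $mA$ is Cartier and set $V = H^{0}(Y,mA)$. Let $\mathcal{K}_{j} \subset V \otimes \OO_{Y}$ be the kernel of the map to the bundle of $(j-1)$-jets of $mA$, with $\mathcal{K}_{0} = V \otimes \OO_{Y}$. This filtration ends in $0$, and $\mathcal{K}_{j}/\mathcal{K}_{j+1}$ is a subsheaf of $\Sym^{j}\Omega^{1}_{Y} \otimes \OO_{Y}(mA)$, say of rank $r_{j}$. The product of the determinants of these quotients is trivial. We therefore obtain an inclusion
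\begin{equation*}
\OO_{Y}(-m (\dim V) A) \hookrightarrow (\Omega^{1}_{Y})^{\otimes w}, \qquad w = \sum_{j} j r_{j} = \sum_{j \geq 1} h^{0}(\OO_{Y}(mA) \otimes \mathfrak{m}_{x}^{j}).
\end{equation*}
By Lemma \ref{lem degrees} we have $w \, \mu(\alpha) \leq m (\dim V) \, A \cdot \alpha$. Divide by $m^{n+1}/n!$ and let $m$ tend to infinity.
\end{proof}

\begin{lem} \label{lem nakamaye}
For $u \geq 0$ we have $v_{A}(u) \geq A^{n} - u^{n} + \max(u - \varepsilon(A),0)^{n}$.
\end{lem}

\begin{proof}
Fix a rational number $e > \varepsilon(A)$ and an irreducible curve $C$ through $x$ with $A \cdot C < e \mult_{x} C$. Its strict transform $\widetilde{C}$ lies in the stable base locus of $A - eE$. Since $x$ is very general, the differentiation lemma \cite[Lemma 1.3]{Nak05} shows that a section of $mA$ vanishing to order $j \geq me$ at $x$ vanishes to order at least $j - me$ along $C$. Its term of degree $j$ at $x$ is then a form on $E \cong \PP^{n-1}$ with multiplicity at least $j - me$ at a fixed point of $\widetilde{C} \cap E$. Thus the ranks in the previous proof satisfy
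\begin{equation*}
r_{j} \leq \binom{j+n-1}{n-1} - \binom{j-me+n-2}{n-1}
\end{equation*}
for $m$ divisible and $j \geq me$. The first term alone is a bound for all $j$. Sum over $j < mu$, then let $m \to \infty$ and $e \to \varepsilon(A)$.
\end{proof}

\subsection{Pseudo-effective thresholds}

\begin{lem} \label{lem threshold}
The number $t(A)$ is rational and $t(A)\varepsilon(A) \leq n+1$. If $t(A)\varepsilon(A) > n$, then there is a birational map $Y \dashrightarrow \PP^{n}$ such that, on a common resolution, $(n+1)H - t(A)A$ is $\Q$-linearly equivalent to an effective divisor. Here $H$ denotes the hyperplane class.
\end{lem}

\begin{proof}
Set $t = t(A)$. The $K_{Y}$-minimal model program with scaling of $A$ gives a birational contraction $\psi: Y \dashrightarrow Y'$ to a terminal Mori fiber space, on whose fibers $K_{Y'} + t\psi_{*}A$ is numerically trivial \cite[Corollary 1.3.3]{BCHM10}. In particular $t$ is rational. By the negativity lemma, $\psi_{*}A - A$ is effective on a common resolution. Let $F$ be the fiber through a very general point $x$ and set $r = \dim F$. Every irreducible curve $C \subset F$ through $x$ satisfies
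\begin{equation*}
-K_{F} \cdot C = t \, \psi_{*}A \cdot C \geq t \, \varepsilon(A) \mult_{x} C.
\end{equation*}
By the main theorem of \cite{LZ18}, a klt Fano variety whose anticanonical Seshadri constant at a smooth point exceeds its dimension is a projective space. So if $t\varepsilon(A) > n$, then $F \cong \PP^{r}$ and $t\varepsilon(A) \leq r+1$. This forces $r = n$, and therefore $Y' \cong \PP^{n}$ and $t\psi_{*}A \sim_{\Q} (n+1)H$.
\end{proof}

\begin{cor} \label{cor threshold}
If $\mu(\alpha) = 1$ and $A \cdot \alpha \leq 1$, then $n \leq t(A) \leq n(n+1)^{n}/A^{n}$.
\end{cor}

\begin{proof}
The lower bound follows from $0 \leq (K_{Y} + t(A)A) \cdot \alpha \leq -n + t(A)$. Let $u_{0}$ be the largest number such that $A - u_{0}E$ is pseudo-effective. Then $v_{A}(u) \geq (1 - u/u_{0})^{n}A^{n}$ on $[0,u_{0}]$, so Proposition \ref{prop wronskian} gives $u_{0} \leq n+1$. Applying Lemma \ref{lem nakamaye} at $u = n+1$ yields $A^{n} \leq n(n+1)^{n-1}\varepsilon(A)$. We conclude by Lemma \ref{lem threshold}.
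\end{proof}

\subsection{Rationality}

\begin{proof}[Proof of Theorem \ref{thm height}(1)]
The tangent bundle of $\PP^{n}$ is semistable, so a line has $\mu = (n+1)/n$ and height $1$.

In general, rescale $\alpha$ so that $\mu(\alpha) = 1$. By \eqref{eq fujita}, $\hgt(\alpha)$ is the infimum of $(1+1/n)^{n}/A^{n}$ over all $A$ with $A \cdot \alpha \leq 1$. For such an $A$ set $y = (A^{n})^{1/n}$. Integrating Lemma \ref{lem nakamaye} over $[0,y]$ and using Proposition \ref{prop wronskian}, we find
\begin{equation} \label{eq sharp}
\frac{n}{n+1} \, y + \frac{\max(y - \varepsilon(A),0)^{n+1}}{(n+1)y^{n}} \leq 1.
\end{equation}
Hence $y \leq 1 + 1/n$ and $\hgt(\alpha) \geq 1$. If $X$ is not rational, then Lemma \ref{lem threshold} and Corollary \ref{cor threshold} give $\varepsilon(A) \leq n/t(A) \leq 1$. So \eqref{eq sharp} holds with $\varepsilon(A)$ replaced by $1$. That inequality fails in a neighborhood of $y = 1+1/n$ which depends only on $n$, and this gives the constant $c_{n}$.
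\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gap}]
Let $\alpha$ be very free and let $A \cdot \alpha \leq 1$. General very free curves avoid any given set of codimension $2$, so they lift to very free curves on $Y$. Those through $x$ cover $Y$ and have non-positive degree on $A - E$. Thus $v_{A}(1) = 0$, and Lemma \ref{lem nakamaye} gives
\begin{equation} \label{eq very free}
A^{n} \leq 1 - \max(1 - \varepsilon(A),0)^{n}.
\end{equation}
In particular $\M(\alpha) \geq 1$.

(1) By \eqref{eq fujita} we can choose $A$ with $A^{n} > 1 - (n+1)^{-n}$, and then \eqref{eq very free} gives $\varepsilon(A) > n/(n+1)$. A very free curve has anticanonical degree at least $n+1$, so $t(A) \geq n+1$. Lemma \ref{lem threshold} now gives a birational map to $\PP^{n}$ such that $H - A$ is $\Q$-linearly equivalent to an effective divisor.

For a general $S \in |H|$ and $m$ divisible we have $h^{0}(S, mA - iH) \leq h^{0}(\PP^{n-1}, \OO(m-i))$. Summing the restriction sequences over $i < mu$, we get for $0 \leq u \leq 1$
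\begin{equation*}
\vol(A - uH) \geq A^{n} - 1 + (1-u)^{n}.
\end{equation*}
This is positive at $u = n/(n+1)$, so $H \cdot \alpha \leq (n+1)/n < 2$. As $H \cdot \alpha$ is a positive integer, it equals $1$. The curves are therefore mapped to lines, and testing against the pushforward of $H$ to $X$ gives $\M(\alpha) \leq 1$.

(2) If $X \to \PP^{n}$ is a birational morphism, the preimage of a general line is very free and has volume $1$. Conversely, suppose that $\widehat{\vol}(\alpha) = 1$. Then (1) applies and gives a divisor $H$ on a model $W \to X$. The infimum defining $\widehat{\vol}(\alpha)$ is attained by \cite[Theorem 5.2]{LX16}, so there is a big and nef class $B$ on $X$ with $B \cdot \alpha = B^{n} = 1$. Since $\M(\alpha) = 1$ we have $(B+H)^{n} \leq 2^{n}$. The Khovanskii--Teissier inequalities for $B$ and $H$ are therefore equalities, and $B \equiv H$ by \cite[Theorem D]{BFJ09}. Thus $W \to \PP^{n}$ contracts every curve contracted by $W \to X$, and so it factors through $X$.
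\end{proof}

\section{Fano fibrations} \label{sec fibrations}

This section explains how to pass from the base of a Fano fibration to its total space. The statement is a birational variant of the main theorem of \cite{Bir24}. We need a version in which the base is only birationally bounded and the bounds are polynomial. The volume estimate follows the slicing method of \cite{Jia18}.

\begin{prop} \label{prop fibration}
Given $k$ and $\delta > 0$ there is a constant $a$ with the following property. Let $(V,\Theta)$ be a $\Q$-factorial projective $\delta$-lc pair of dimension $k$, and let $g: V \to Z$ be a contraction with $l = \dim Z < k$. Suppose that
\begin{itemize}
\item $-K_{V}$ is nef and big over $Z$ and $K_{V} + \Theta \sim_{\Q} g^{*}N$;
\item $H$ is free and birational on $Z$, and $m \geq 2$ is an integer with $H^{l} \leq m$ and $N \preceq mH$.
\end{itemize}
Then the integral divisor $D = -K_{V} + (m+1)H$ satisfies:
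\begin{enumerate}
\item $\Theta + H \preceq D$ and $K_{V} + \Theta \preceq mD$;
\item $\vol(D) \leq m^{a}$;
\item $|K_{V} + jD|$ defines a birational map for some positive integer $j \leq m^{a}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $D \sim_{\Q} \Theta + H + (mH - N)$. Let $(F,\Theta_{F})$ be a general fiber of $g$, and let $m_{0}$ and $\tau$ be given by Theorem \ref{thm bab}.

(2) If $l = 0$ then $\vol(D) \leq m_{0}$, so assume $l \geq 1$. Let $u$ be the least integer greater than $(m+l+2)/\tau$. Let $V_{i}$ be the preimage of the intersection of $i$ general members of $|H|$. Then $S = V_{l-1}$ is a normal variety fibered over a smooth curve $C$, and $V_{l}$ is a union of $H^{l}$ general fibers.

We claim that $(D - uH)|_{S}$ is not big. Otherwise it is $\Q$-linearly equivalent to an effective divisor $G$. Since $G|_{F} \sim_{\Q} -K_{F}$, the pair $(S, (1-\tau)\Theta|_{S} + \tau G)$ is klt over the generic point of $C$. By adjunction, its log canonical divisor is the pullback of
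\begin{equation*}
\big( (1-\tau)N + \tau(m+1-u)H + (l-1)H \big)\big|_{C}.
\end{equation*}
This has degree at most $(m + l - \tau u)H^{l} < -2$. But by Theorem \ref{thm cbf}(1) its degree is at least $\deg K_{C} \geq -2$. This proves the claim.

A big divisor remains big on a general member of $|H|$, so $(D - uH)|_{V_{i}}$ is not big for any $i \leq l-1$. The restriction sequences then give
\begin{equation*}
\vol(D|_{V_{i}}) \leq (k-i) \, u \, \vol(D|_{V_{i+1}}).
\end{equation*}
Hence $\vol(D) \leq k! \, u^{l} H^{l} \vol(-K_{F}) \leq k! \, u^{l} m \, m_{0}$.

(3) Let $q: U \to V$ be a log resolution of $(V,\Theta)$ and set
\begin{equation*}
\Gamma = (1+\tau) q_{*}^{-1}\Theta + \Exc(q), \qquad L = K_{U} + \Gamma + (l+1)H.
\end{equation*}
The pair $(U,\Gamma)$ is log canonical because $\tau < \delta$. Let $F' \subset U$ be the preimage of $F$. Since $(F, (1+\tau)\Theta_{F})$ is klt, $L|_{F'}$ is $\Q$-linearly equivalent to $q^{*}(-\tau K_{F})$ plus an effective exceptional divisor.

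Fix a sufficiently divisible $i$. By Theorem \ref{thm ps}, applied to the morphism defined by $|H|$, the restriction $H^{0}(U,iL) \to H^{0}(F',iL)$ is surjective for general $F'$. Replace $U$ by a higher model on which the moving part $iP$ of $|iL|$ is free. Then $P$ is nef and $P|_{F'} \equiv q^{*}(-\tau K_{F})$.

Consider an irreducible curve $C$ through a very general point $x \in U$. If $C$ is not contained in the fiber through $x$, then $H \cdot C \geq \mult_{x}C$. If it is, then $P \cdot C \geq (\tau/m_{0}) \mult_{x}C$, because $-m_{0}K_{F}$ is big and basepoint free. Thus
\begin{equation*}
\varepsilon(P + H) \geq \tau/m_{0}.
\end{equation*}
On the other hand $q_{*}L \sim_{\Q} N + \tau\Theta + (l+1)H$. The negativity lemma and (1) therefore give
\begin{equation*}
P + H \preceq q^{*}(q_{*}L + H) \preceq (m+l+2) \, q^{*}D.
\end{equation*}
By Lemma \ref{lem adjoint}(1), $|K_{U} + \lceil jq^{*}D \rceil|$ defines a birational map as soon as $j > 2k(m+l+2)m_{0}/\tau$. Pushing forward to $V$ proves (3).
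\end{proof}

\section{Birational boundedness} \label{sec bounded}

\subsection{Adjoint divisors of bounded degree}
The following theorem is the form of our result which is suited to induction. Volumes of curves do not appear in its hypotheses.

\begin{thrm} \label{thm adjoint}
Given $k \geq 1$ and a rational number $\delta \in (0,1/2]$, there is a constant $a$ with the following property. Let $X$ be a smooth projective variety and let $\alpha \in \Mov_{1}(X)$ satisfy $\mu(\alpha) \geq 1$. Let $X \dashrightarrow Y$ be a dominant map to a neat smooth projective variety of dimension $k$. Suppose that
\begin{itemize}
\item $(Y,\Delta)$ is log smooth, and $\Delta$ is big with coefficients at most $1-\delta$;
\item $K_{Y} + \Delta$ is pseudo-effective and $(K_{Y} + \Delta) \cdot \alpha \leq d$ for some $d \geq 2$.
\end{itemize}
Then there are a smooth projective model $\phi: W \to Y$ and a free and birational divisor $H$ on $W$ such that
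\begin{equation*}
\vol(K_{W} + \phi^{*}\Delta + H) \leq d^{a}.
\end{equation*}
\end{thrm}

Note that this volume does not change when $W$ is replaced by a higher smooth model.

\begin{proof}
We use induction on $k$. Call a number \emph{controlled} if it is at most $d^{a}$ for a constant $a$ depending only on $k$ and $\delta$.

\medskip
\emph{Step 1: the threshold.} Let $s \leq 1$ be the smallest number such that $K_{Y} + s\Delta$ is pseudo-effective. By Lemma \ref{lem degrees} the number $\kappa = -K_{Y} \cdot \alpha$ is at least $1$. Since
\begin{equation*}
0 \leq (K_{Y} + s\Delta) \cdot \alpha \leq -\kappa + s(d + \kappa),
\end{equation*}
we obtain
\begin{equation} \label{eq s}
s \geq \frac{1}{d+1}.
\end{equation}
The number $s$ is rational by \cite[Corollary 1.1.5]{BCHM10}. Set $\Theta = s\Delta$. Then $K_{Y} + \Theta$ is $\Q$-linearly equivalent to an effective divisor but is not big, so the base of its Iitaka fibration has dimension $l < k$.

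\medskip
\emph{Step 2: relative minimal models.} Let $T$ be any normal projective birational model of this base. Choose a log resolution $\phi: W \to Y$ of $(Y,\Delta)$ such that $W \to T$ is a morphism, and put
\begin{equation*}
\Theta_{W} = \phi_{*}^{-1}\Theta + (1 - \delta/2)\Exc(\phi), \qquad R = K_{W} + \Theta_{W} - \phi^{*}(K_{Y} + \Theta).
\end{equation*}
Since $(Y, \Supp \Delta)$ is log canonical, the log discrepancy of a divisor with respect to $(Y,\Theta)$ is at least $\delta$ times its log discrepancy with respect to $Y$. It follows that the exceptional divisor $R$ satisfies
\begin{equation} \label{eq R}
R \geq \delta K_{W/Y} \geq 0.
\end{equation}
In particular $K_{W} + \Theta_{W}$ has Iitaka dimension $0$ on a very general fiber of $W \to T$.

The boundary $\Theta_{W}$ is big, so $(W,\Theta_{W})$ has a good minimal model $(V,\Theta_{V})$ over $T$. We obtain maps
\begin{equation*}
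W \stackrel{\psi}{\dashrightarrow} V \stackrel{g}{\longrightarrow} T' \stackrel{h}{\longrightarrow} T, \qquad K_{V} + \Theta_{V} \sim_{\Q} g^{*}N,
\end{equation*}
where $\psi$ is a birational contraction, $h$ is birational, and $N$ is $h$-ample. The pair $(V,\Theta_{V})$ is $\Q$-factorial and $(\delta/2)$-lc. For small $\eta > 0$ we run a further minimal model program for $K_{V} + (1+\eta)\Theta_{V}$ over $T'$. This is crepant for $(V,\Theta_{V})$, and it allows us to assume that $-K_{V}$ is nef and big over $T'$. Theorem \ref{thm cbf} gives
\begin{equation} \label{eq cbf}
h_{*}N \sim_{\Q} K_{T} + B_{T} + \mathbf{M}_{T}.
\end{equation}
Here the coefficients of $B_{T}$ lie in $[0,1-\delta']$ for a rational $\delta' \in (0,1/2]$ depending only on $k$ and $\delta$.

We claim that $\mathbf{M}$, and the coefficient in $B_{T}$ of a given divisorial valuation $P$, do not depend on the choices made. Suppose that $V_{1}$ and $V_{2}$ come from two models on which $P$ appears. Take a log resolution $W$ dominating all the varieties used in both constructions, with morphisms $q_{i}: W \to V_{i}$. Then
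\begin{equation*}
K_{W} + \Theta_{W} = q_{i}^{*}(K_{V_{i}} + \Theta_{V_{i}}) + E_{i}
\end{equation*}
with $E_{i}$ effective and $q_{i}$-exceptional. Over a neighborhood of the generic point of $P$ the divisor $E_{1} - E_{2}$ is relatively numerically trivial. The negativity lemma, applied to both $q_{1}$ and $q_{2}$, shows that it vanishes there. So the two pairs are crepant birational over this neighborhood. The same argument applies over the generic point of the base for any two models, and the claim follows.

\medskip
\emph{Step 3: descending to the base.} In this step and the next we assume $l \geq 1$. Choose a neat smooth model $Z$ of the base such that $\mathbf{M}_{Z}$ is nef and $\mathbf{M}$ is pulled back from $Z$. After passing to a log resolution we may assume that $(Z,B_{Z})$ is log smooth.

Apply Step 2 with $T = Z$. The divisor $N$ is pseudo-effective, and hence so is $K_{Z} + B_{Z} + \mathbf{M}_{Z}$. Since $Z$ and $Y$ are neat, we have
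\begin{equation*}
h_{*}N \cdot \alpha = (K_{V} + \Theta_{V}) \cdot \alpha \leq (K_{W} + \Theta_{W}) \cdot \alpha = (K_{Y} + \Theta) \cdot \alpha \leq d.
\end{equation*}
Choose an ample $\Q$-divisor $A_{Z}$ with $A_{Z} \cdot \alpha \leq 1$. Let $\Delta_{Z}$ be the sum of $B_{Z}$ and a general effective divisor with small coefficients which is $\Q$-linearly equivalent to $\mathbf{M}_{Z} + A_{Z}$. Then $(Z,\Delta_{Z})$ satisfies the hypotheses of the theorem with constants $l$, $\delta'$ and $d+1$.

By induction there are a smooth model $\rho: Z_{1} \to Z$ and a free and birational divisor $H_{1}$ on $Z_{1}$ such that $\vol(Q + H_{1})$ is controlled, where
\begin{equation*}
Q = K_{Z_{1}} + \rho^{*}\Delta_{Z}.
\end{equation*}
We may assume that $(Z_{1},B_{Z_{1}})$ is log smooth. Since $K_{Z} + \Delta_{Z}$ is pseudo-effective, $Q \succeq K_{Z_{1}/Z} \geq 0$. In particular $H_{1}^{l}$ is controlled.

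\medskip
\emph{Step 4: a fibration over the new model.} Let $T$ be the normalization of the image of $|H_{1}|$, and apply Step 2 again. From now on $W$, $V$, $T'$ and $N$ refer to this choice of $T$.

The coefficients of $B_{Z_{1}}$ are at most $1$ and $Z$ is smooth, so $B_{Z_{1}} \leq \rho^{*}B_{Z} + K_{Z_{1}/Z}$. Therefore
\begin{equation*}
K_{Z_{1}} + B_{Z_{1}} + \mathbf{M}_{Z_{1}} \preceq Q + K_{Z_{1}/Z} \preceq 2Q.
\end{equation*}
By the claim in Step 2, the left side pushes forward to the divisor \eqref{eq cbf} on $T$. Lemma \ref{lem adjoint}(3) now gives
\begin{equation*}
N \cdot H_{1}^{l-1} \leq \vol(2Q + (2l+1)H_{1}) \leq (2l+1)^{l} \vol(Q + H_{1}).
\end{equation*}
The divisor $N + 2kH_{1}$ on $T'$ is nef by Lemma \ref{lem adjoint}(2). So by \eqref{eq siu} there is a controlled integer $m \geq 2$ such that $H_{1}^{l} \leq m$ and $N \preceq mH_{1}$.

\medskip
\emph{Step 5: conclusion.} If $l = 0$, we apply Step 2 with $T$ a point and take $H_{1} = 0$ and $m = 2$. In all cases Proposition \ref{prop fibration} applies to $g: V \to T'$. It provides a divisor $D$ of controlled volume, with $\Theta_{V} \preceq D$ and $K_{V} + \Theta_{V} \preceq mD$, and a controlled integer $j$ such that $|K_{V} + jD|$ is birational.

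It remains to compare $\phi^{*}\Delta$ with $D$. Since $K_{Y} + \Theta$ is pseudo-effective, $R \preceq K_{W} + \Theta_{W}$. By \eqref{eq R},
\begin{equation*}
\phi^{*}\Theta = \Theta_{W} + K_{W/Y} - R \preceq \Theta_{W} + \delta^{-1}(K_{W} + \Theta_{W}).
\end{equation*}
By \eqref{eq s} we have $\Delta \leq (d+1)\Theta$. Pushing forward to $V$, we obtain
\begin{equation*}
\psi_{*}(K_{W} + \phi^{*}\Delta) \preceq \big( m + (d+1)(1 + m/\delta) \big) D.
\end{equation*}
Replace $W$ by a smooth model which dominates $W$ and $V$ and on which the moving part $H$ of $|K_{V} + jD|$ is free. Then $\psi_{*}H \preceq (m+j)D$, so $\psi_{*}(K_{W} + \phi^{*}\Delta + H) \preceq cD$ for a controlled number $c$. Hence $\vol(K_{W} + \phi^{*}\Delta + H) \leq c^{k}\vol(D)$ is controlled.
\end{proof}

\subsection{Classes of bounded height}
We can now produce the integral divisor promised in the introduction.

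\begin{thrm} \label{thm integral}
For every $n$ there is a constant $a$ with the following property. Let $X$ be a smooth projective variety of dimension $n$ and let $\alpha \in \Mov_{1}(X)$ satisfy $\mu(\alpha) > 0$. Then some smooth projective model $W \to X$ carries a free and birational divisor $H$ with
\begin{equation*}
H^{n} \leq (2\hgt(\alpha))^{a} \qquad \textrm{and} \qquad H \cdot \alpha \leq (2\hgt(\alpha))^{a} \, \M(\alpha)^{\frac{n-1}{n}}.
\end{equation*}
\end{thrm}

\begin{proof}
Both inequalities are invariant under rescaling $\alpha$, so assume $\mu(\alpha) = 1$. Set $h = \hgt(\alpha) \geq 1$, and note that $\M(\alpha)^{(n-1)/n} \geq n/(n+1)$. By \eqref{eq fujita} there is an ample $\Q$-divisor $A$ on a smooth model $Y \to X$ with $A \cdot \alpha \leq 1$ and $A^{n} \geq 1/h$. The model $Y$ is neat. By Corollary \ref{cor threshold},
\begin{equation*}
t(A) \leq d := n(n+1)^{n}h.
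\end{equation*}

Choose $\Delta \sim_{\Q} (t(A)+1)A$ with smooth support and coefficients at most $1/2$. Then $K_{Y} + \Delta \succeq A$ and $(K_{Y} + \Delta) \cdot \alpha \leq d$. Theorem \ref{thm adjoint} gives a model $\phi: W \to Y$, a free and birational divisor $H$, and a constant $b$ depending only on $n$, such that
\begin{equation*}
(A + H)^{n} \leq \vol(K_{W} + \phi^{*}\Delta + H) \leq d^{b}.
\end{equation*}
Thus $H^{n}$ and $nA^{n-1} \cdot H$ are at most $d^{b}$. By \eqref{eq siu} we get $H \preceq hd^{b}A$, so that $H \cdot \alpha \leq hd^{b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm very free}]
A very free class has $\mu(\alpha) \geq 1$ and $\M(\alpha) \geq 1$, so $\hgt(\alpha) \leq 3v^{n-1}$. Take the morphism defined by the divisor $H$ of Theorem \ref{thm integral} and compose it with a general linear map to $\PP^{n+1}$. The image is a hypersurface of degree $H^{n}$ birational to $X$. A general very free curve of class $\alpha$ avoids the indeterminacy locus, so its image has degree at most $H \cdot \alpha$. This proves the first statement and one direction of the second.

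Conversely, consider a birationally bounded collection of rationally connected $n$-folds. By resolution of singularities and Noetherian induction, its members are birational to fibers of a smooth projective morphism $\mathcal{X} \to S$ with $S$ of finite type. Fix a relatively very ample divisor. The locus $S_{e} \subset S$ where the fiber contains a very free curve of degree at most $e$ is open \cite[IV.3]{Kol96}. The increasing sequence $S_{e}$ stabilizes, say at $e = e_{0}$. Then every rationally connected fiber has a very free class with $\widehat{\vol} \leq e_{0}^{n/(n-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm height}(2) and (3)]
A smooth projective rationally connected variety has a very free class, and hence finite height. Suppose that a smooth projective $X$ is not rationally connected. By \cite{GHS03} and \cite{BDPP13} it dominates a smooth projective variety of positive dimension with pseudo-effective canonical class. Lemma \ref{lem degrees}(1) then rules out $\mu(\alpha) > 0$.

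The degree bound in (2) follows from Theorem \ref{thm integral} and a general projection. It shows that varieties of bounded height are birationally bounded. The converse follows from Theorem \ref{thm very free}.
\end{proof}

\begin{ques} \label{ques converse}
Is the height of a rationally connected hypersurface in $\PP^{n+1}$ bounded by a polynomial in its degree? If so, $\log \hgt(X)$ is comparable to the logarithm of the smallest degree of a projective model of $X$.
\end{ques}

\section{Connections with stability and curvature} \label{sec connections}

\subsection{Semistable tangent sheaves}

\begin{proof}[Proof of Corollary \ref{cor semistable}]
Let $X \to Y$ be a resolution, let $L$ be the pullback of $-K_{Y}$, and set $\alpha = L^{n-1}$. Exceptional divisors have degree $0$ on $\alpha$, so $T_{X}$ is $\alpha$-semistable and $\mu(\alpha) = L^{n}/n$. Since $\M(\alpha) \leq L^{n}$, we get
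\begin{equation*}
\hgt(Y) \leq \frac{(n+1)^{n}}{(-K_{Y})^{n}},
\end{equation*}
and Theorem \ref{thm height} applies.
\end{proof}

\subsection{Holomorphic sectional curvature}
By cone duality the height can also be estimated using only divisors.

\begin{lem} \label{lem dual}
Let $L$ be a big divisor class on a smooth projective variety $X$ of dimension $n$. Suppose that $M + pL$ is not big whenever $\OO_{X}(M) \hookrightarrow (\Omega^{1}_{X})^{\otimes p}$ with $p \geq 1$. Then $\hgt(X) \leq (1+1/n)^{n}/\vol(L)$.
\end{lem}

\begin{proof}
Taking tensor products shows that the set of classes $M/p + L$ is closed under rational convex combinations. Its closure is therefore convex, and it is disjoint from the open cone of big classes. A separating hyperplane gives a non-zero $\alpha \in \Mov_{1}(X)$ which is non-positive on this set. Then $\mu(\alpha) \geq L \cdot \alpha > 0$, while $\M(\alpha)^{n-1} \leq (L \cdot \alpha)^{n}/\vol(L)$.
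\end{proof}

\begin{proof}[Proof of Corollary \ref{cor curvature}]
Write $\omega = i\sum g_{j\bar{k}} \, dz_{j} \wedge d\bar{z}_{k}$, so that the hypothesis reads $R(e,\bar{e},e,\bar{e}) \geq |e|^{4}$. By \cite{Yan18}, $X$ is projective and $H^{2,0}(X) = 0$. Thus $L = [\omega]/4\pi$ is an ample class in $N^{1}(X)$. It suffices to verify the hypothesis of Lemma \ref{lem dual} for $L$.

Let $\sigma$ be a non-zero section of $(\Omega^{1}_{X})^{\otimes p}(-M)$. Give $M$ a smooth metric, with curvature form $\theta \in 2\pi c_{1}(M)$. If $M + pL$ is big, then there are $c < 1/2$ and a quasi-plurisubharmonic function $\varphi$ such that $\theta + pc\,\omega + i\partial\bar{\partial}\varphi \geq 0$. The function $\log|\sigma|^{2} + \varphi$ is upper semicontinuous, so it attains a finite maximum at some point $x$.

Let $e \in T_{x}X$ be a unit vector minimizing the holomorphic sectional curvature. Then $R(e,\bar{e},w,\bar{w}) \geq |w|^{2}/2$ for all $w$ by \cite[Lemma 6.1]{Yan18}. The Bochner formula gives
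\begin{equation*}
\partial_{e}\partial_{\bar{e}} \log|\sigma|^{2} \geq p/2 + \theta_{e\bar{e}}.
\end{equation*}
Hence $\log|\sigma|^{2} + \varphi$ is strictly subharmonic on a small holomorphic disc through $x$ tangent to $e$. This contradicts the maximality of $x$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb04]{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BDS24]{BDS24} C.~Birkar, G.~Di Cerbo, and R.~Svaldi, \emph{Boundedness of elliptic Calabi--Yau varieties with a rational section}, J. Differential Geom. \textbf{128} (2024).

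\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[Bir24]{Bir24} C.~Birkar, \emph{Boundedness of Fano type fibrations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[Cam92]{Cam92} F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{25} (1992), 539--545.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

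\bibitem[DS26]{DS26} V.~Datar and H.~Seshadri, \emph{Volume comparison and rigidity for positive holomorphic sectional curvature}, arXiv:2608.15850.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle, and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[Fuj18]{Fuj18} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus, and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[Jia18]{Jia18} C.~Jiang, \emph{On birational boundedness of Fano fibrations}, Amer. J. Math. \textbf{140} (2018), 1253--1276.

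\bibitem[Jia20]{Jia20} C.~Jiang, \emph{Boundedness of $\Q$-Fano varieties with degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1235--1248.

\bibitem[KMM92]{KMM92} J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Lin03]{Lin03} J.~Lin, \emph{Birational unboundedness of $\Q$-Fano threefolds}, Int. Math. Res. Not. (2003), 301--312.

\bibitem[LX16]{LX16} B.~Lehmann and J.~Xiao, \emph{Convexity and Zariski decomposition structure}, Geom. Funct. Anal. \textbf{26} (2016), 1135--1189. Numbering refers to the arXiv version.

\bibitem[LX19]{LX19} B.~Lehmann and J.~Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory \textbf{13} (2019), 1243--1279.

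\bibitem[LZ18]{LZ18} Y.~Liu and Z.~Zhuang, \emph{Characterization of projective spaces by Seshadri constants}, Math. Z. \textbf{289} (2018), 25--38.

\bibitem[Nak05]{Nak05} M.~Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3285--3297.

\bibitem[PS14]{PS14} M.~Popa and C.~Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[Xia17]{Xia17} J.~Xiao, \emph{Characterizing volume via cone duality}, Math. Ann. \textbf{369} (2017), 1527--1555.

\bibitem[Yan18]{Yan18} X.~Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture}, Camb. J. Math. \textbf{6} (2018), 183--212.

\end{thebibliography}

\end{document}
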